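# A short proof of the Frisch–Silva theorem on Poisson boundaries of wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frisch and Silva proved that, for a finite-entropy random walk on a wreath product $A\wr B$ whose lamps stabilize, the Poisson boundary consists of the limit lamp configuration together with the Poisson boundary of the base walk. We give a one-page proof from Kaimanovich's entropy criterion. A separate short argument shows that the limit configuration alone is the Poisson boundary, provided the walk can reach two distinct elements with the same base position. This removes the moment hypothesis from their second theorem and answers their Question 1.7 for such walks.

## 1. Introduction

Let $A$ and $B$ be countable groups. The wreath product $A\wr B$ consists of the pairs $(f,x)$, where $f:B\to A$ is finitely supported and $x\in B$. It acts on $A^B$ by
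$$((f,x)\phi)(b)=f(b)\,\phi(x^{-1}b),$$
and its multiplication is $(f,x)(f',x')=((f,x)f',\,xx')$.

Let $g_i=(f_i,Y_i)$, $i\ge1$, be independent with law $\mu$, and put $w_n=g_1\cdots g_n=(\varphi_n,X_n)$. Then $X_n=Y_1\cdots Y_n$ is a random walk on $B$, and
$$\varphi_n(b)=f_1(X_0^{-1}b)\,f_2(X_1^{-1}b)\cdots f_n(X_{n-1}^{-1}b).\tag{1}$$
The *lamps stabilize* if almost surely each sequence $(\varphi_n(b))_n$ is eventually constant. We then write $\Phi\in A^B$ for the limit. Let $\xi$ be the image of the path $(X_n)$ in its Poisson boundary $\partial B$.

**Theorem A** (Frisch–Silva [FS, Theorem 1.3]). *If $H(\mu)<\infty$ and the lamps stabilize, then $A^B\times\partial B$, with the law of $(\Phi,\xi)$, is the Poisson boundary of $(A\wr B,\mu)$.*

### Previous results

The problem goes back to Kaimanovich and Vershik [KV]. For $B=\mathbb Z^d$, the boundary was identified by:

- Kaimanovich [K2], for walks with finite first moment and nonzero drift;
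- Erschler [E], for $d\ge5$ and finite third moment;
- Lyons and Peres [LP], for $d\ge3$ and finite second moment.

Lyons and Peres also treated finitely generated $B$ with finite $A$, finite entropy and bounded lamp range. They gave a very short proof for simple random walk over $\mathbb Z^d$, using cut-spheres.

To my knowledge, the only previous proof of Theorem A in full is that of [FS, §§3–5]. Frisch and Silva also prove that $\xi$ can be omitted under a first moment condition [FS, Theorem 1.6], and ask whether that condition is needed [FS, Question 1.7].

### What is new

The main contribution is the short proof of Theorem A in Section 3. It establishes the following estimate, from which the theorem follows in one line.

**Proposition B.** *If $H(\mu)<\infty$ and the lamps stabilize, then $H(w_n\mid\Phi,X_n)=o(n)$.*

We keep two ideas from [FS] and [CFFT]: sampling the walk every $t$ steps, and the fact that rarely revealed increments carry little entropy.

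The core of the proof in [FS] is replaced. There one truncates the lamp values, lamp supports and base jumps, and builds a coarse neighborhood of the path. One then estimates separately the entropies of the unstable sites, of the times at which they are visited, and of the changes made to them. The last of these estimates uses transience and a count of returns.

We instead make a single decision for each time $i\le n$, and allow that decision to depend on the future. Either the lamps that $g_i$ touches can be read from $\Phi$, or we reveal all of $g_i$. No sites or visits have to be counted, transience is not used, and infinite $A$ needs no extra work.

Section 4, which is not needed for Theorem A, proves the following new result.

**Theorem C.** *Suppose that $H(\mu)<\infty$, that the lamps stabilize, and that the semigroup generated by $\operatorname{supp}\mu$ contains two distinct elements with the same projection to $B$. Then $A^B$, with the law of $\Phi$, is the Poisson boundary of $(A\wr B,\mu)$.*

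The semigroup hypothesis is the one in [FS, Theorem 1.6]. It holds for every non-degenerate $\mu$ when $A$ is nontrivial. It cannot be dropped, as a non-Liouville measure supported on $B$ shows.

Theorem C contains [FS, Theorem 1.6]. Indeed, for finitely generated $A$ and $B$, a finite first moment implies finite entropy [K1, Lemma 5.2], and together with transience of $(X_n)$ it implies stabilization [E, Lemma 1.1].

## 2. Background

Logarithms are natural. We use the elementary properties of Shannon entropy and the following standard theorem, which is also the starting point of [FS].

A *boundary* of a random walk on a group is the image $\zeta$ of the sample path under a measurable, shift-invariant, equivariant map. Both $\Phi$ and $(\Phi,\xi)$ are boundaries of $(w_n)$.

**Entropy criterion** (Kaimanovich [K1, Theorems 4.5 and 4.6]). *Let $(w_n)$ be any random walk on a countable group with $H(w_1)<\infty$. Let $\zeta$ be a boundary, and put $\mu_n^\zeta(g)=\mathbb P(w_n=g\mid\zeta)$. Then $-\frac1n\log\mu_n^\zeta(w_n)$ converges almost surely and in $L^1$ to a constant $h_\zeta$. Moreover, $\zeta$ is the Poisson boundary if and only if $h_\zeta=0$, that is, if and only if $H(w_n\mid\zeta)=o(n)$.*

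From now on $H(\mu)<\infty$ and the lamps stabilize. Put $h=\lim H(X_n)/n$, which exists by subadditivity.

A superscript $(m)$ denotes an object built from the increments $g_{m+1},g_{m+2},\dots$ in place of $g_1,g_2,\dots$. By (1), for $n\ge m$ and $b\in B$,
$$\varphi_n(X_mb)=\varphi_m(X_mb)\,\varphi^{(m)}_{n-m}(b),\qquad \Phi(X_mb)=\varphi_m(X_mb)\,\Phi^{(m)}(b).\tag{2}$$

## 3. Proof of Theorem A

The first lemma is [CFFT, Lemma 2.4]. We include its proof. Note that the event $E$ need not be determined by $g$.

**Lemma 1.** *Let $g$ have law $\mu$, and let $E$ be any event with $\mathbb P(E)\le\delta\le1/e$. Put $Z=g$ on $E$ and $Z=*$ off $E$. Then $H(Z)\le\eta(\delta)$, where the function $\eta$ depends only on $\mu$, and $\eta(\delta)\to0$ as $\delta\to0$.*

*Proof.* The function $\psi(s)=-s\log s$ increases on $[0,1/e]$ and satisfies $\psi(1-s)\le s$. Hence
$$H(Z)\le\eta(\delta):=\delta+\sum_{\gamma\in A\wr B}\psi\big(\min\{\delta,\mu(\gamma)\}\big).$$
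Since $H(\mu)<\infty$, this tends to $0$ by dominated convergence. ∎

**Lemma 2.** $H(w_n\mid\Phi,X_1,\dots,X_n)=o(n)$.

*Proof.* Fix $\delta\in(0,1/e]$. Choose a finite set $R\subset B$, and then by stabilization an integer $k$, such that
$$\mathbb P(\operatorname{supp}f_1\not\subset R)\le\delta/2,\qquad \mathbb P(\varphi_m|_R\ne\Phi|_R)\le\delta/2\quad\text{for all }m\ge k.$$
Given $n$, call a time $i\in\{1,\dots,n\}$ *settled* if
$$\operatorname{supp}f_i\subset R\qquad\text{and}\qquad\varphi_n=\Phi\ \text{ on }X_{i-1}R.$$
Put $Z_i=*$ if $i$ is settled, and $Z_i=g_i$ otherwise.

*The variables $\Phi,X_1,\dots,X_n,Z_1,\dots,Z_n$ determine $w_n$.* They tell us which times are settled. If $b\in X_{i-1}R$ for some settled $i$, then $\varphi_n(b)=\Phi(b)$. For any other $b$, the settled times contribute trivial factors to (1), and all remaining factors are known.

*Most times are settled.* By (2), $\varphi_n=\Phi$ on $X_{i-1}R$ if and only if $\varphi^{(i-1)}_{n-i+1}=\Phi^{(i-1)}$ on $R$. So each $i\le n-k$ is unsettled with probability at most $\delta$, and Lemma 1 gives $H(Z_i)\le\eta(\delta)$. For the last $k$ times we use $H(Z_i)\le H(\mu)+\log2$.

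Therefore
$$H(w_n\mid\Phi,X_1,\dots,X_n)\le\sum_{i=1}^nH(Z_i)\le n\,\eta(\delta)+k\,(H(\mu)+\log2).$$
Divide by $n$, let $n\to\infty$, and then let $\delta\to0$. ∎

**Proof of Proposition B.** Fix $t\ge1$. The walk $(w_{nt})_n$ has finite entropy and its lamps stabilize to the same $\Phi$, so Lemma 2 applies to it. Thus
$$\begin{aligned}H(w_{nt}\mid\Phi,X_{nt})&\le H(X_t,X_{2t},\dots,X_{nt}\mid X_{nt})+H(w_{nt}\mid\Phi,X_t,X_{2t},\dots,X_{nt})\\&=nH(X_t)-H(X_{nt})+o(n).\end{aligned}$$
For $nt\le N<(n+1)t$, revealing the last $N-nt$ increments gives
$$H(w_N\mid\Phi,X_N)\le H(w_{nt}\mid\Phi,X_{nt})+tH(\mu).$$
Hence $\limsup_N H(w_N\mid\Phi,X_N)/N\le H(X_t)/t-h$, which tends to $0$ as $t\to\infty$. ∎

**Proof of Theorem A.** The entropy criterion on $B$ gives $H(X_n\mid\xi)=o(n)$. So
$$H(w_n\mid\Phi,\xi)\le H(X_n\mid\xi)+H(w_n\mid\Phi,X_n)=o(n),$$
and the entropy criterion on $A\wr B$ finishes the proof. ∎

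**Remark.** This section never uses that the lamps are indexed by $B$ itself. The same proof gives Theorem A for the permutational wreath product $\big(\bigoplus_\Omega A\big)\rtimes B$ over any countable $B$-set $\Omega$, with boundary $A^\Omega\times\partial B$.

## 4. Proof of Theorem C

If $h=0$, Proposition B gives $H(w_n\mid\Phi)\le H(X_n)+o(n)=o(n)$, and we are done. Assume $h>0$.

As in [FS, §5], we extract from $\Phi$ a short list that contains $X_n$ with probability bounded below. Their list is built from the lit lamps, and they use the first moment to bound its size. We build ours from the *unpredictable* lamps, whose number is controlled by entropy alone. The predictions are made along a random order, a device due to Kieffer [Ki]; see also [AMR].

Let $U=(U_b)_{b\in B}$ be independent uniform labels in $[0,1]$, independent of the walk. Put
$$V_b=\big(U,\ \Phi|_{\{c\,:\,U_c<U_b\}}\big).$$
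Guess $\Phi(b)$ from $V_b$ by taking its conditionally most likely value, breaking ties by a fixed enumeration of $A$. Let $Q\subset B$ be the set of sites where the guess is wrong. Then $Q$ is a function of $(\Phi,U)$, and $q(b):=\mathbb P(b\in Q)$ is the least error probability of any rule for guessing $\Phi(b)$ from $V_b$.

By (2), and because $(U_{xc})_{c\in B}$ has the same law as $U$, we have the following restart property.

> **(R)** Conditionally on $g_1,\dots,g_m$, with $X_m=x$, the triple $(g_{m+1},\Phi(xb),V_{xb})$ is obtained from a copy of $(g_1,\Phi(b),V_b)$ by applying a fixed bijection to each entry.

The bijections translate sites by $x$ and multiply lamp values by the known values of $\varphi_m$.

### Step 1. The walk is often near $Q$

*There is $b_0\in B$ such that $\mathbb P(X_nb_0\in Q)\ge q(b_0)>0$ for all $n$.*

The first inequality holds for every $b_0$. Indeed, given $g_1,\dots,g_n$, property (R) turns the guess at $X_nb_0$ into a rule for guessing $\Phi(b_0)$ from $V_{b_0}$, and any such rule errs with probability at least $q(b_0)$.

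Now let $u\ne v$ be elements of the semigroup with the same projection to $B$. The configurations $u\Phi$ and $v\Phi$ differ exactly on a deterministic, finite, nonempty set $D$. Choose $b_0\in D$.

For some $m$ we have $\mathbb P(w_m=u)>0$, and the law of $u\Phi$ is the law of $\Phi$ conditioned on $w_m=u$. It is therefore absolutely continuous with respect to the law of $\Phi$. The same holds for $v\Phi$.

If $q(b_0)=0$, the guessing rule at $b_0$ would thus be almost surely correct for both $u\Phi$ and $v\Phi$. But with probability $1/|D|$ the site $b_0$ has the smallest label in $D$. On that event the rule receives the same input for both configurations, while the correct answers differ. So $q(b_0)>0$.

### Step 2. The set $Q$ is as sparse as the path

Let $\ell(T)=\#\{m\ge0:X_m\in T\}$. *For every $T\subset B$,*
$$\mathbb E|Q\cap T|\le H(\mu)\,\sup_{c\in B}\mathbb E\,\ell(Tc^{-1}).\tag{3}$$

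Consider the conditional mutual information
$$\iota(b)=I(g_1;\Phi(b)\mid V_b)=H(g_1\mid V_b)-H(g_1\mid V_b,\Phi(b)).$$
Fix the labels, and list any finite set of sites $b_1,\dots,b_r$ in increasing order of label. Each $V_{b_{j+1}}$ determines $(V_{b_j},\Phi(b_j))$. So the drops in the conditional entropy of $g_1$ at these sites add up to at most $H(g_1)$. Averaging over the labels gives
$$\sum_{b\in B}\iota(b)\le H(\mu).\tag{4}$$

Next we claim that
$$q(b)\le H(\Phi(b)\mid V_b)\le\sup_n I(g_1,\dots,g_n;\Phi(b)\mid V_b)=\sum_{m\ge0}\mathbb E\,\iota(X_m^{-1}b),\tag{5}$$
where infinite values are allowed.

- The first inequality holds because $1-\max p\le-\log\max p\le H(p)$ for every probability vector $p$.
- For the second, let $\kappa$ be a finite-valued function of $\Phi(b)$. Then
$$H(\kappa\mid V_b)\le I(g_1,\dots,g_n;\Phi(b)\mid V_b)+H(\kappa\mid g_1,\dots,g_n).$$
The last term tends to $0$ by martingale convergence. Now take the supremum over $\kappa$.
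- The equality is the chain rule, since (R) gives $I(g_{m+1};\Phi(b)\mid V_b,g_1,\dots,g_m)=\mathbb E\,\iota(X_m^{-1}b)$.

Summing (5) over $b\in T$ gives $\mathbb E|Q\cap T|\le\sum_c\iota(c)\,\mathbb E\,\ell(Tc^{-1})$. With (4), this proves (3).

### Step 3. The path is sparse

*For all large $n$, every $T\subset B$ with $|T|\le e^{2hn}$ satisfies $\mathbb E\,\ell(T)\le10n$.*

Let $p_m$ be the law of $X_m$. The convergence in the entropy criterion, applied on $B$ with a constant boundary, gives $-\frac1m\log p_m(X_m)\to h$ almost surely. Hence, for large $n$ and uniformly in such $T$,
$$\mathbb P(\exists m\ge5n:X_m\in T)\le\mathbb P\big(\exists m\ge5n:p_m(X_m)>e^{-hm/2}\big)+e^{2hn}\sum_{m\ge5n}e^{-hm/2}\le\tfrac12 .$$
There are at most $5n$ visits to $T$ before time $5n$. Restart the walk at its first visit at or after that time, if there is one. Translates of $T$ have the same size as $T$, so the strong Markov property and induction give $\mathbb P(\ell(T)>5nj)\le2^{-j}$ for all $j\ge0$. Thus $\mathbb E\,\ell(T)\le10n$.

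### Step 4. Conclusion

Let $S_n=\{x:p_n(x)\ge e^{-2hn}\}$. Then $|S_n|\le e^{2hn}$ and $\mathbb P(X_n\in S_n)\to1$. The list
$$L_n=\{x\in S_n:xb_0\in Q\}$$
is a function of $(\Phi,U)$. Steps 1–3 give
$$\liminf_n\mathbb P(X_n\in L_n)>0,\qquad \mathbb E|L_n|\le10nH(\mu)\quad\text{for large }n.\tag{6}$$

Put $\pi_n(x)=\mathbb P(X_n=x\mid\Phi)=\mathbb P(X_n=x\mid\Phi,U)$. The variable $\log\pi_n(X_n)-\log\mu_n^\Phi(w_n)$ is nonnegative. Its mean is $H(w_n\mid\Phi,X_n)$, which is $o(n)$ by Proposition B. Therefore $-\frac1n\log\pi_n(X_n)\to h_\Phi$ in probability.

If $h_\Phi>0$, then
$$\mathbb P(X_n\in L_n)\le\mathbb P\big(\pi_n(X_n)>e^{-nh_\Phi/2}\big)+e^{-nh_\Phi/2}\,\mathbb E|L_n|\longrightarrow0,$$
contradicting (6). So $h_\Phi=0$, and $\Phi$ is the Poisson boundary. ∎
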